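\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper, centering, total={170mm,240mm}]{geometry}
\usepackage{amssymb,latexsym}
\usepackage{palatino}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=purple, urlcolor=blue]{hyperref}

\def\C{\mathbb{C}}
\def\Hil{\mathcal{H}}
\def\Rep{\mathcal{R}}
\def\Nul{\mathcal{N}}
\def\inv{\mathrm{inv}}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lem}[prop]{\bf Lemma}
\newtheorem{rmk}[prop]{\it Remark}

\begin{document}

\title[Almost invariant averages and Property (T)]{{\bf\Large Almost invariant averages and Property (T) for uniformly bounded representations}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of Vergara's theorem that a locally compact group has Property (T)${}_c$ exactly when the invariant mean on the coefficient space $B_c(G)$ is weak*-continuous. The proof rests on a variance estimate which provides, on every locally compact group, averages that are almost invariant in operator norm, simultaneously for all Hilbert space representations bounded by $c$. The same estimate gives the existence and uniqueness of the mean.
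\end{abstract}

\begingroup
\def\uppercasenonmath#1{}
\let\MakeUppercase\relax
\maketitle
\endgroup

\section{{\bf Introduction}}

Kazhdan's Property (T) \cite{Kaz} asks that a unitary representation with almost invariant vectors have a non-zero invariant vector; the standard reference is \cite{BedlHVa}. By the work of Akemann--Walter \cite{AkeWal} and Valette \cite{Val}, it amounts to the presence of a distinguished projection in the full group C${}^*$-algebra. Haagerup, Knudby and de Laat \cite[\S 4]{HaKndL} recognised this projection as the invariant mean of the Fourier--Stieltjes algebra, so that Property (T) becomes the weak*-continuity of that mean. In \cite{Ver}, Vergara extended this characterisation to uniformly bounded representations. The purpose of this note is to give an elementary proof of his theorem.

Fix a locally compact group $G$ and $c\geq 1$. We write $\Rep_c(G)$ for the class of strongly continuous representations $\pi$ of $G$, each on a Hilbert space $\Hil_\pi$, such that $\|\pi(s)\|\leq c$ for all $s\in G$. Such a representation \textit{almost has invariant vectors} if, given $Q\subset G$ compact and $\varepsilon>0$, one can find $\xi\in\Hil_\pi$ with
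\begin{align*}
\sup_{s\in Q}\|\pi(s)\xi-\xi\|<\varepsilon\|\xi\|.
\end{align*}
The group has \textit{Property (T)${}_c$} if every member of $\Rep_c(G)$ that almost has invariant vectors fixes a non-zero vector. The coefficients of the members of $\Rep_c(G)$ form a space $B_c(G)$, which has exactly one invariant mean. This space is paired with the completion $\tilde{A}_c(G)$ of $L^1(G)$ under the norm
\begin{align*}
\|f\|_{\tilde{A}_c(G)}=\sup_{\pi\in\Rep_c(G)}\|\pi(f)\|,\qquad\text{where}\quad \pi(f)=\int_G f(s)\pi(s)\,ds.
\end{align*}
The result that we reprove is \cite[Theorem 1.1]{Ver}.

\begin{thm}[Vergara]\label{Thm_main}
For every locally compact group $G$ and every $c\geq 1$, the two conditions below are equivalent.
\begin{itemize}
\item[(i)] $G$ has Property (T)${}_c$.
\item[(ii)] The invariant mean of $B_c(G)$ is continuous for the topology $\sigma(B_c(G),\tilde{A}_c(G))$.
\end{itemize}
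\end{thm}

In \cite{Ver}, the mean comes from the Ryll-Nardzewski theorem on weakly almost periodic functions, and the duality $\tilde{A}_c(G)^*=B_c(G)$ is established with ultraproducts. A universal representation then yields a Kazhdan pair for the whole class $\Rep_c(G)$, and the theorem of Dru\c{t}u and Nowak \cite[Theorem 4.6]{DruNow} on uniformly convex Banach spaces converts this pair into a Kazhdan projection, which is finally identified with the mean. The recent extension to pairs of groups by Dumas and Vergara \cite[Theorem 1.2]{DumVer} also relies on the Dru\c{t}u--Nowak theorem and on weak almost periodicity.

We use none of these tools. They are replaced by the following statement, which holds with no hypothesis on the group. By a \textit{density} we mean a non-negative, compactly supported element of $L^1(G)$ with integral $1$.

\begin{prop}\label{Prop_avg}
Let $G$ be a locally compact group and $c\geq 1$. Given $Q\subset G$ compact and $\varepsilon>0$, there is a density $h$ such that
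\begin{align*}
\|\pi(s)\pi(h)-\pi(h)\|\leq\varepsilon,\quad\forall s\in Q,\ \forall\pi\in\Rep_c(G).
\end{align*}
\end{prop}

This is Reiter's condition with the $L^1$ norm weakened to the norm of $\tilde{A}_c(G)$. The density $h$ is a Ces\`aro average of the convolution powers of a uniform distribution, and the proof consists of two inequalities and a telescoping sum. The invariant mean is a cluster point of these densities. If they stay away from the mean in norm, then the vectors that witness this failure are almost invariant, and they contradict Property (T)${}_c$.

Several of the ideas involved come from earlier work. The closest is that of Dru\c{t}u and Nowak \cite{DruNow}, who contract the invariant norm $\sup_{r\in G}\|\pi(r)\xi\|$ of \cite[Proposition 2.3]{BFGM}, or any uniformly convex invariant norm, by averaging against a measure that dominates the $Q$-translates of a fixed one; see also \cite{dlS}. They assume a spectral gap. We make no such assumption, and instead add up the successive losses of norm, as one does in martingale inequalities \cite{Pis}. Almost invariant densities are classically extracted from an invariant mean by Day's argument \cite{Day}, and here the order is reversed. The decomposition in Lemma \ref{Lem_mean} goes back to Alaoglu and Birkhoff \cite{AlaBir} (see also \cite{BaRoSa}), and its relation with the mean appears in \cite[\S 4]{Ver} and \cite[Lemma 3.1]{DumVer}; we prove both facts. Taking a direct sum over all pairs $(Q,\varepsilon)$ is a standard device from the unitary theory \cite[\S 1.2]{BedlHVa}.

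\subsection*{Organisation of the paper}
Section \ref{Sec_spaces} fixes the notation. Proposition \ref{Prop_avg} is proved in Section \ref{Sec_avg}, and it is used in Section \ref{Sec_mean} to construct and compute the invariant mean. Section \ref{Sec_proof} contains the proof of Theorem \ref{Thm_main}.

\section{{\bf The pairing between $B_c(G)$ and $\tilde{A}_c(G)$}}\label{Sec_spaces}

From now on, $G$ carries a left Haar measure, and $|K|$ is the measure of a compact set $K$. No countability or unimodularity assumption is made.

The class $\Rep_c(G)$ contains the trivial representation. It is stable under complex conjugation, restriction to closed invariant subspaces, and arbitrary Hilbert direct sums. (Strong continuity of a direct sum is clear on finitely supported vectors, and the bound $c$ extends it to all vectors.) For $\pi\in\Rep_c(G)$ and $\xi,\eta\in\Hil_\pi$, we put $\varphi_{\xi,\eta}(t)=\langle\pi(t)\xi,\eta\rangle$. Then $\|\varphi_{\xi,\eta}\|_\infty\leq c\|\xi\|\|\eta\|$ and
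\begin{align}\label{transl}
\varphi_{\xi,\eta}(st)=\varphi_{\xi,\pi(s)^*\eta}(t),\quad\forall s,t\in G.
\end{align}
Hence the set $B_c(G)$ of all these functions is a linear subspace of $C_b(G)$ that contains the constants and is stable under conjugation and left translation. A \textit{mean} on it is a positive linear functional $m$ with $m(1)=1$; positivity gives $|m(\varphi)|\leq\|\varphi\|_\infty$. We call $m$ \textit{invariant} if $m(\varphi(s\,\cdot\,))=m(\varphi)$ for all $s\in G$ and $\varphi\in B_c(G)$.

For $\pi\in\Rep_c(G)$, the map $f\mapsto\pi(f)$ turns convolution into composition and satisfies $\|\pi(f)\|\leq c\|f\|_1$. It extends to a contraction on $\tilde{A}_c(G)$, and the pairing $\langle\varphi,f\rangle=\int_G\varphi f$ extends accordingly:
\begin{align}\label{pairing}
\langle\varphi_{\xi,\eta},a\rangle=\langle\pi(a)\xi,\eta\rangle,\quad\forall a\in\tilde{A}_c(G).
\end{align}
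As for any dual pair of vector spaces, a linear functional on $B_c(G)$ is $\sigma(B_c(G),\tilde{A}_c(G))$-continuous if and only if it has the form $\langle\,\cdot\,,p\rangle$ with $p\in\tilde{A}_c(G)$; see \cite[Theorem 3.10]{Rud}. We will not need to know that $B_c(G)$ is the whole dual of $\tilde{A}_c(G)$.

\section{{\bf Almost invariant averages}}\label{Sec_avg}

The geometry of Hilbert space enters through the variance identity. If $K$ is a compact set of positive measure and $x$ is a continuous map from $K$ to a Hilbert space, with average $\bar{x}$, then expanding the square gives
\begin{align}\label{variance}
\frac{1}{|K|}\int_K\|x(t)\|^2\,dt=\|\bar{x}\|^2+\frac{1}{|K|}\int_K\|x(t)-\bar{x}\|^2\,dt.
\end{align}

\begin{proof}[Proof of Proposition \ref{Prop_avg}]
Choose a compact neighbourhood $U$ of the identity, and set $K=U\cup QU$ and $f=|K|^{-1}\mathbf{1}_K$. Let $\pi\in\Rep_c(G)$ and $T=\pi(f)$. For $\xi\in\Hil_\pi$, define
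\begin{align*}
q(\xi)=\sup_{r\in G}\|\pi(r)\xi\|^2,\qquad v(\xi)=\frac{1}{|K|}\int_K\|\pi(t)\xi-T\xi\|^2\,dt.
\end{align*}

First, averaging lowers $q$ by at least $c^{-2}v$. Indeed, let $r\in G$ and apply \eqref{variance} to $x(t)=\pi(rt)\xi$, whose average is $\pi(r)T\xi$. Since $\|\pi(r)\zeta\|\geq c^{-1}\|\zeta\|$ for every $\zeta$, we obtain
\begin{align*}
q(\xi)\geq\frac{1}{|K|}\int_K\|\pi(rt)\xi\|^2\,dt\geq\|\pi(r)T\xi\|^2+c^{-2}v(\xi).
\end{align*}
Taking the supremum over $r$,
\begin{align}\label{loss}
v(\xi)\leq c^2\big(q(\xi)-q(T\xi)\big).
\end{align}

Second, $v(\xi)$ controls how far $Q$ moves $T\xi$. For $s\in Q$ and $u\in U$, we have
\begin{align*}
\|\pi(s)T\xi-T\xi\|^2&=\big\|(\pi(su)\xi-T\xi)-\pi(s)(\pi(u)\xi-T\xi)\big\|^2\\
&\leq 2\|\pi(su)\xi-T\xi\|^2+2c^2\|\pi(u)\xi-T\xi\|^2.
\end{align*}
We integrate over $u\in U$. As the measure is left invariant and $K$ contains both $sU$ and $U$, the integral of the right-hand side is at most $2(1+c^2)|K|\,v(\xi)$. Together with \eqref{loss}, this gives
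\begin{align}\label{key}
\|\pi(s)T\xi-T\xi\|^2\leq C\big(q(\xi)-q(T\xi)\big),\qquad\text{where}\quad C=2c^2(1+c^2)\frac{|K|}{|U|}.
\end{align}

Now let $h=\frac{1}{n}\sum_{k=1}^n f^{\ast k}$. This is a density, and $\pi(h)=\frac{1}{n}\sum_{k=1}^n T^k$. By the convexity of $\|\cdot\|^2$ and by \eqref{key} applied to $\xi,T\xi,\ldots,T^{n-1}\xi$, we get, for all $s\in Q$,
\begin{align*}
\|\pi(s)\pi(h)\xi-\pi(h)\xi\|^2\leq\frac{1}{n}\sum_{k=1}^n\|\pi(s)T^k\xi-T^k\xi\|^2
\leq\frac{C}{n}\big(q(\xi)-q(T^n\xi)\big)\leq\frac{Cc^2}{n}\|\xi\|^2.
\end{align*}
Neither $f$ nor $C$ depends on $\pi$, so any $n\geq Cc^2/\varepsilon^2$ will do.
\end{proof}

Let $I$ be the set of pairs $i=(Q,\varepsilon)$ with $Q\subset G$ compact and $\varepsilon>0$, directed by increasing $Q$ and decreasing $\varepsilon$. For each $i\in I$, we fix a density $h_i$ as in Proposition \ref{Prop_avg}.

\section{{\bf The invariant mean}}\label{Sec_mean}

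For $\pi\in\Rep_c(G)$, let $\Hil_\pi^{\inv}$ be the space of invariant vectors, and let
\begin{align*}
\Nul_\pi=\overline{\operatorname{span}}\,\{\pi(s)\xi-\xi\ :\ s\in G,\ \xi\in\Hil_\pi\}.
\end{align*}
The subspace $\Nul_\pi$ is invariant, because $\pi(s)\zeta=\zeta+(\pi(s)\zeta-\zeta)$.

\begin{lem}\label{Lem_mean}
There is exactly one invariant mean $m$ on $B_c(G)$. Every $\pi\in\Rep_c(G)$ splits as $\Hil_\pi=\Hil_\pi^{\inv}\oplus\Nul_\pi$, and the projection $P_\pi$ onto $\Hil_\pi^{\inv}$ along $\Nul_\pi$ satisfies $\|P_\pi\|\leq c$ and
\begin{align}\label{mean_P}
m(\varphi_{\xi,\eta})=\langle P_\pi\xi,\eta\rangle,\quad\forall\xi,\eta\in\Hil_\pi.
\end{align}
\end{lem}
\begin{proof}
Any weak* cluster point of the net $(h_i)$ in $C_b(G)^*$ restricts to a mean on $B_c(G)$. This mean is invariant since, for all $s\in G$,
\begin{align*}
\int_G\big(\varphi_{\xi,\eta}(st)-\varphi_{\xi,\eta}(t)\big)h_i(t)\,dt=\big\langle(\pi(s)\pi(h_i)-\pi(h_i))\xi,\eta\big\rangle\longrightarrow 0.
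\end{align*}

Now let $m$ be any invariant mean, $\pi\in\Rep_c(G)$ and $\xi\in\Hil_\pi$. The Riesz representation theorem gives a vector $\xi_0$, with $\|\xi_0\|\leq c\|\xi\|$, such that $m(\varphi_{\xi,\eta})=\langle\xi_0,\eta\rangle$ for all $\eta$. By \eqref{transl} and the invariance of $m$, we have $\langle\xi_0,\pi(s)^*\eta\rangle=\langle\xi_0,\eta\rangle$, so $\xi_0\in\Hil_\pi^{\inv}$. If $\eta\perp\Nul_\pi$, then $\varphi_{\xi,\eta}$ is the constant $\langle\xi,\eta\rangle$, whence $\langle\xi-\xi_0,\eta\rangle=0$. Thus $\xi-\xi_0\in\Nul_\pi$, and we have shown that $\Hil_\pi=\Hil_\pi^{\inv}+\Nul_\pi$.

This conclusion holds for every locally compact group. We may therefore apply it to $G$ with the discrete topology and to the representation $\pi^*(s)=\pi(s^{-1})^*$, which gives $\Hil_\pi=\Hil_{\pi^*}^{\inv}+\Nul_{\pi^*}$. Directly from the definitions, $\Hil_{\pi^*}^{\inv}\perp\Nul_\pi$ and $\Nul_{\pi^*}\perp\Hil_\pi^{\inv}$. A vector in $\Hil_\pi^{\inv}\cap\Nul_\pi$ is then orthogonal to all of $\Hil_\pi$, so it is zero. Hence the sum $\Hil_\pi^{\inv}+\Nul_\pi$ is direct and $\xi_0=P_\pi\xi$. This proves the bound on $P_\pi$ and the formula \eqref{mean_P}, which determines $m$.
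\end{proof}

\section{{\bf Equivalence between Property (T)${}_c$ and continuity of the mean}}\label{Sec_proof}

Comparing \eqref{pairing} with \eqref{mean_P}, we see that condition (ii) of Theorem \ref{Thm_main} holds if and only if there is $p\in\tilde{A}_c(G)$ such that
\begin{align}\label{proj}
\pi(p)=P_\pi,\quad\forall\pi\in\Rep_c(G).
\end{align}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
(i)$\implies$(ii). For $f\in L^1(G)$, put
\begin{align*}
d(f)=\sup_{\pi\in\Rep_c(G)}\|\pi(f)-P_\pi\|.
\end{align*}
We claim that $\inf_i d(h_i)=0$. Otherwise there is $\delta>0$ such that, for each $i=(Q,\varepsilon)$, we can choose $\pi_i\in\Rep_c(G)$ and a unit vector $\xi_i\in\Hil_{\pi_i}$ for which
\begin{align*}
\zeta_i=\pi_i(h_i)\xi_i-P_{\pi_i}\xi_i
\end{align*}
has norm greater than $\delta$. This vector lies in $\Nul_{\pi_i}$, being the sum of $\int_G h_i(t)(\pi_i(t)\xi_i-\xi_i)\,dt$ and $\xi_i-P_{\pi_i}\xi_i$. Since $P_{\pi_i}\xi_i$ is invariant, the choice of $h_i$ gives
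\begin{align*}
\sup_{s\in Q}\|\pi_i(s)\zeta_i-\zeta_i\|=\sup_{s\in Q}\|\pi_i(s)\pi_i(h_i)\xi_i-\pi_i(h_i)\xi_i\|\leq\varepsilon<\frac{\varepsilon}{\delta}\|\zeta_i\|.
\end{align*}
So the representation $\bigoplus_{i\in I}\pi_i|_{\Nul_{\pi_i}}\in\Rep_c(G)$ almost has invariant vectors. By Lemma \ref{Lem_mean}, none of its summands fixes a non-zero vector. This contradicts (i) and proves the claim.

Take densities $f_n$ with $d(f_n)\to 0$. As $\|f_n-f_k\|_{\tilde{A}_c(G)}\leq d(f_n)+d(f_k)$, they converge in $\tilde{A}_c(G)$, and their limit $p$ satisfies \eqref{proj}.

(ii)$\implies$(i). Let $p$ satisfy \eqref{proj}, and choose a continuous, compactly supported function $f$ with $\|f-p\|_{\tilde{A}_c(G)}\leq\frac{1}{3}$. Evaluating in the trivial representation gives $|\int_G f|\geq\frac{2}{3}$. If $\pi\in\Rep_c(G)$ fixes no non-zero vector, then $\pi(p)=P_\pi=0$, and so $\|\pi(f)\|\leq\frac{1}{3}$. Thus, for every $\xi\in\Hil_\pi$,
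\begin{align}\label{gap}
\frac{1}{3}\|\xi\|\leq\left\|\Big(\int_G f\Big)\xi-\pi(f)\xi\right\|\leq\|f\|_1\sup_{s\in\operatorname{supp}f}\|\pi(s)\xi-\xi\|.
\end{align}
Hence $\pi$ does not almost have invariant vectors.
\end{proof}

\begin{rmk}
Each $P_\pi$ is an idempotent commuting with $\pi(L^1(G))$. The element $p$ in \eqref{proj} is therefore a central idempotent of $\tilde{A}_c(G)$, and we obtained it as a limit of densities. It is the Kazhdan projection of \cite[Corollary 3.4]{Ver}.
\end{rmk}

\begin{rmk}
The argument also covers the relative setting of \cite{DumVer}. Let $H$ be a closed subgroup of $G$, and define $d_H$ like $d$, using only those $\pi\in\Rep_c(G)$ whose $H$-invariant vectors are all $G$-invariant. Then $\inf_i d_H(h_i)=0$ if and only if every member of $\Rep_c(G)$ that almost has invariant vectors has a non-zero $H$-invariant vector. For the ``if'' part, note that the spaces $\Nul_{\pi_i}$ above now contain no non-zero $H$-invariant vector. For the converse, take $f=h_i$ with $d_H(h_i)\leq\frac{1}{3}$; then \eqref{gap} holds for every $\pi\in\Rep_c(G)$ without non-zero $H$-invariant vectors.
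\end{rmk}

\end{document}
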